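\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title{Solvable normal subgroups and split exact cochain complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\epsilon}
\newcommand{\ku}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\inv}{^{-1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\begin{abstract}
C. Rosendal showed that the cochain complex of a uniformly convex isometric Banach module is split exact when the FC-centre of the group has no almost invariant vectors. We prove this for all Banach spaces, with the FC-centre replaced by any locally virtually solvable normal subgroup whose subgroups have no cohomology with coefficients in non-trivial unitary characters. This determines the solvable groups, and the linear groups over any field, for which the absence of almost invariant vectors implies split exactness for every subgroup.
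\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to find the solvable normal subgroups that can be used to contract the cochain complex of an isometric Banach module. It turns out that the geometry of the Banach space plays no role, and that all obstructions are visible in actions of subgroups by rotations of the Euclidean plane.

We first fix the terminology. A {\em Banach $G$-module} $(X,\pi)$ is a real or complex Banach space with a representation $\pi$ of the discrete group $G$ in the algebra $\ku L(X)$ of bounded operators. An isometric module has {\em almost invariant unit vectors} if there is a net of unit vectors $x_\alpha$ with $\norm{\pi(g)x_\alpha-x_\alpha}\to0$ for each $g\in G$. We let $C^\bullet(G,X)$ be the standard complex
$$
\{0\}\longrightarrow C^0(G,X)\overset{\partial}\longrightarrow C^1(G,X)\overset{\partial}\longrightarrow C^2(G,X)\overset{\partial}\longrightarrow\cdots,
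$$
in which $C^n(G,X)=X^{G^n}$ carries the product topology. It is {\em split exact} if there are continuous linear operators $R\colon C^{n+1}(G,X)\to C^n(G,X)$ with $\partial R+R\partial=I$. In that case $H^n(G,X)=\{0\}$ and the coboundaries are complemented in every degree.

Our starting point is the main result of C. Rosendal \cite[Theorem 1.3]{rosendal}. It states that $C^\bullet(G,X)$ is split exact if $X$ is isometric, uniformly convex and without almost invariant unit vectors under the {\em FC-centre}, the subgroup of elements with finite conjugacy class. The FC-centre cannot be replaced by an arbitrary solvable normal subgroup. Indeed, a non-trivial unitary character $\chi\colon H\to\T$ gives a module $\C_\chi$ without almost invariant unit vectors, and $H^1(H,\C_\chi)$ can be non-zero already for the infinite dihedral group. This suggests the following condition.

\begin{defi}
A group $N$ is {\em rotationally acyclic} if $H^n(H,\C_\chi)=\{0\}$ for all $n\geqslant0$, all finitely generated subgroups $H\leqslant N$ and all non-trivial characters $\chi\colon H\to\T$.
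\end{defi}

Our main result says that nothing more is needed. As usual, a group has a property {\em locally} if its finitely generated subgroups have it.

\begin{thm}\label{main}
Suppose $N$ is a locally virtually solvable, rotationally acyclic, normal subgroup of a group $G$. Let $(X,\pi)$ be a Banach $G$-module on which $N$ acts isometrically and without almost invariant unit vectors. Then $C^\bullet(G,X)$ is split exact.
\end{thm}

The hypothesis on $N$ is optimal among those inherited by subgroups, and it can be checked by computing eigenvalues.

\begin{thm}\label{characterisation}
Suppose every finitely generated subgroup of $N$ is virtually solvable or linear over some field. Then the following conditions are equivalent.
\begin{enumerate}
\item $C^\bullet(H,X)$ is split exact for every subgroup $H\leqslant N$ and every isometric Banach $H$-module $X$ without almost invariant unit vectors,
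\item $N$ is rotationally acyclic,
\item if $g\in N$ normalises a subgroup $L\leqslant N$ and $\lambda\in\T\setminus\{1\}$, then $g-\lambda$ acts bijectively on the homology $H_*(L,\C)$.
\end{enumerate}
\end{thm}

It is essential to test the characters of subgroups, and not only those of $N$ (see Example \ref{exa:subgroups}). The first case of the next corollary is Rosendal's theorem without uniform convexity. The other cases include groups of exponential growth with trivial FC-centre and groups that are not finitely presented.

\begin{cor}\label{list}
The conclusion of Theorem \ref{main} holds when the normal subgroup $N$ is
\begin{enumerate}
\item the FC-centre of $G$, a locally nilpotent group or a locally finite group,
\item a Baumslag--Solitar group $BS(1,n)$ with $n\geqslant1$, or $\Z^d\rtimes_M\Z$, where all eigenvalues of $M$ are positive real numbers,
\item a wreath product $A\wr\Gamma$ with $A$ finite solvable and $\Gamma$ nilpotent,
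\item a group of upper triangular matrices, either over a field of positive characteristic, or over $\Q$ with positive diagonal entries.
\end{enumerate}
\end{cor}

Rosendal obtains his theorem from a statement about modules that need not be isometric \cite[Theorem 1.2]{rosendal}. There $I-\pi(\xi)$ is assumed to be invertible for some $\xi$ that is central in $\R G$ and lies in the convex hull $\Delta G$ of $G$. Such a $\xi$ is supported on the FC-centre, which is locally finite-by-abelian. A short algebraic argument removes the centrality.

\begin{thm}\label{nonisometric}
Suppose $N$ is a locally finite-by-nilpotent normal subgroup of $G$ and $(X,\pi)$ is any Banach $G$-module. If $I-\pi(\xi)$ is invertible for some $\xi\in\Delta N$, then $C^\bullet(G,X)$ is split exact.
\end{thm}

Apart from \cite{rosendal}, the closest earlier results concern reduced cohomology. U. Bader, C. Rosendal and R. Sauer \cite{BRS} proved that it vanishes in all degrees for nilpotent groups and weakly almost periodic modules without invariant vectors. In degree $1$, Y. Shalom \cite{shalom} proved such vanishing for unitary representations of several solvable groups of exponential growth, building on work of P. Delorme. Y. Cornulier and R. Tessera \cite{CT} extended this to more groups and to weakly almost periodic modules. Theorem \ref{main} also covers $(\Z/2)\wr\Z^3$, for which these reduced vanishing properties fail by a result of J. Brieussel and T. Zheng \cite{BZ}.

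In Section \ref{sec:homology} we reduce split exactness to the vanishing of homology, and Section \ref{sec:inv} collects the analytic tools. The key observation is that the absence of almost invariant vectors is witnessed by some $\eta\in\Delta N$ with $\norm{\pi(\eta)}<\eta(1)$, and that this inequality survives the passage to stabilisers in Clifford--Mackey theory. Sections \ref{sec:abelian} and \ref{sec:two} use it to simplify a hypothetical counterexample. Section \ref{sec:solvable} completes the proofs and Section \ref{sec:examples} contains examples. We do not know whether Theorem \ref{characterisation} holds for all amenable groups.

\section{Split exactness and homology}\label{sec:homology}

We call an abstract $G$-module $M$ {\em acyclic} if $H_n(G,M)=\{0\}$ for all $n\geqslant0$. Besides Shapiro's lemma and the Hochschild--Serre spectral sequence, we use the following standard facts \cite{brown}.
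\begin{enumerate}
\item[(A1)] A module that is acyclic for a normal subgroup of $G$ is acyclic for $G$.
\item[(A2)] Extensions and direct limits of acyclic modules are acyclic. So is $M$, if there is an exact sequence $\cdots\to D_1\to D_0\to M\to0$ with all $D_n$ acyclic.
\item[(A3)] If $M$ is not acyclic, then every finite subset of $G$ lies in a finitely generated subgroup for which $M$ is not acyclic.
\end{enumerate}

Given a Banach $G$-module $(X,\pi)$, we let $G$ act on $\ku L(X)$ by $g\cdot T=T\pi(g)\inv$. Homology with coefficients in an operator algebra is used in a similar way by Bader and Sauer \cite{BS}.

\begin{lemma}\label{criterion}
If $\ku L(X)$ is acyclic, then $C^\bullet(G,X)$ is split exact.
\end{lemma}

\begin{proof}
Let $A=\ku L(X)$ and let $P_\bullet$ be the bar resolution. By assumption, $A\otimes_{\Z G}P_\bullet$ is an exact complex of free left $A$-modules in non-negative degrees. It therefore has an $A$-linear contracting homotopy. The transpose of this homotopy contracts
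$$
{\sf Hom}_A(A\otimes_{\Z G}P_\bullet,X)=C^\bullet(G,X).
$$
It has the form $(R\phi)(\vec g)=\sum_{\vec h}T_{\vec g,\vec h}\,\phi(\vec h)$, with $T_{\vec g,\vec h}\in A$ and a finite sum for each $\vec g$. Hence it is continuous.
\end{proof}

The next lemma is a variant of the classical vanishing theorems for nilpotent groups \cite{BD,robinson}.

\begin{lemma}\label{nilpotent}
Suppose $N$ is finite-by-nilpotent and $M$ is an $\R N$-module on which $1-\xi$ acts bijectively for some $\xi\in\Delta N$. Then $M$ is acyclic.
\end{lemma}

\begin{proof}
Let $Z$ be a normal subgroup that is central or finite. Then $1-\xi$ acts bijectively on each $H_q(Z,M)$. For central $Z$, this is because the action of $\R N$ is induced by its action on the coefficients. For finite $Z$, it is because $H_0(Z,M)$ is a direct summand of $M$ and the other groups vanish. By the spectral sequence, the lemma for $N/Z$ thus implies the lemma for $N$. After finitely many steps we reach the trivial group, for which the hypothesis says that $M=\{0\}$.
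\end{proof}

\begin{proof}[Proof of Theorem \ref{nonisometric}]
Put $\xi^*=\sum_g\xi(g)g\inv$. Then $1-\xi^*$ acts on $\ku L(X)$ by the bijection $T\mapsto T(I-\pi(\xi))$. By Lemma \ref{nilpotent} and (A3), $\ku L(X)$ is acyclic for $N$. Now apply (A1) and Lemma \ref{criterion}.
\end{proof}

\section{Almost invariant unit vectors}\label{sec:inv}

Until the proofs of the main theorems, Banach modules are complex and isometric. For $\xi\in\ell^1(G)$, we write $\xi x=\pi(\xi)x$ and $\norm\xi_X=\norm{\pi(\xi)}$. A {\em subquotient} is a quotient of two closed submodules.

Let $G$ be amenable. Then there is a {\em Reiter net} $\nu_\alpha\in\Delta G$, meaning that $\norm{g\nu_\alpha-\nu_\alpha}_1$ and $\norm{\nu_\alpha g-\nu_\alpha}_1$ tend to $0$ for all $g$. We extend characters linearly and set
$$
\sigma_G(X)=\{\chi\in{\sf Hom}(G,\T)\mid |\chi(\xi)|\leqslant\norm\xi_X\text{ for all }\xi\in\ell^1(G)\}.
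$$
Clearly $\sigma_G(Y)\subseteq\sigma_G(X)$ for every subquotient $Y$ of $X$.

\begin{lemma}\label{kesten}
Let $G$ be amenable and $X$ a Banach $G$-module.
\begin{enumerate}
\item $\chi\in\sigma_G(X)$ if and only if there is a net of unit vectors $x_\alpha$ such that $\norm{gx_\alpha-\chi(g)x_\alpha}\to0$ for all $g\in G$.
\item If $X$ has no almost invariant unit vectors, there is a symmetric $\eta\in\Delta G$ with $\norm\eta_X<\eta(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Such a net evidently forces $\chi\in\sigma_G(X)$. Conversely, let $e_\alpha=\sum_g\nu_\alpha(g)\ov{\chi(g)}g$. If $\norm{e_\alpha}_X=1$ for all $\alpha$, which holds when $\chi\in\sigma_G(X)$, choose unit vectors $y_\alpha$ with $\norm{e_\alpha y_\alpha}\geqslant\frac12$. Normalising $e_\alpha y_\alpha$ gives the net.

In the situation of (2), it follows that $\norm{\nu_\alpha}_X<1$ for some $\alpha$. So, for $\xi=\nu_\alpha^*\nu_\alpha$, the norms $\norm{\xi^{2n}}_X$ decay exponentially. But $\xi^{2n}(1)^{1/2n}\to1$ by H. Kesten's theorem \cite{kesten}. Take $\eta=\xi^{2n}$ with $n$ large.
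\end{proof}

Say that a character $\chi$ of a subgroup $H\leqslant G$ {\em separates} $g\in G$ if there is some $a\in H$ with $gag\inv\in H$ and $\chi(a)\neq\chi(gag\inv)$.

\begin{lemma}\label{separation}
Suppose $X$ is a Banach $G$-module, $H\leqslant G$ is amenable and $\chi\in\sigma_H(X)$. Let $\eta\in\Delta G$ and assume that each element of ${\sf supp}\,\eta$ belongs to $\ker\chi$ or is separated by $\chi$. Then $\norm\eta_X\geqslant\eta(1)$.
\end{lemma}

\begin{proof}
Define $e_\alpha\in\ell^1(H)$ as above. If $g$ is separated by means of $a$, then the identity $e_\alpha g\,ae_\alpha=e_\alpha(gag\inv)\,ge_\alpha$ shows that $\norm{e_\alpha ge_\alpha}_1\to0$. Consequently $\norm{e_\alpha\eta e_\alpha-te_\alpha^2}_1\to0$, where $t=\sum_{g\in\ker\chi}\eta(g)\geqslant\eta(1)$. Finally, $\norm{e_\alpha^2}_X\geqslant\chi(e_\alpha^2)=1$ and $\norm{e_\alpha\eta e_\alpha}_X\leqslant\norm\eta_X$.
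\end{proof}

We need two facts from commutative harmonic analysis \cite[\S2.6]{rudin}. First, for an abelian group $Z$, the algebra $\ell^1(Z)$ is regular, so every open cover of $\widehat Z$ has a subordinate finite partition of unity consisting of Fourier transforms. Secondly, in the Wiener algebra $A(\T)$, the function $1-z$ is the limit of functions $h_n$ that vanish near $1$.

\begin{lemma}\label{gelfand}
Suppose an amenable group $H$ acts on $X$ by commuting isometries, and $l_1,\ldots,l_s\in H$ are such that $\prod_i(1-l_i)$ is a non-zero operator. Then some $\chi\in\sigma_H(X)$ satisfies $\chi(l_i)\neq1$ for all $i$.
\end{lemma}

\begin{proof}
For some $n$, the operator $\prod_ih_n(l_i)$ is non-zero. Let $W$ be the closure of its range. Choose $h\in A(\T)$ with $h(z)(1-z)=1$ on the support of $h_n$. Then $h(l_i)$ is inverse to $1-l_i$ on $W$. So any character of the commutative Banach algebra generated by $H$ in $\ku L(W)$ will do.
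\end{proof}

The induction requires a hypothesis that is stable under taking closures.

\begin{defi}
A Banach module $X$ over an amenable group $G$ has a {\em weak gap} if there are a Banach $G$-module $X_0$ without almost invariant unit vectors and a bounded equivariant operator $X_0\to X$ with dense range. We call $X_0$ a {\em model} for $X$.
\end{defi}

By Lemma \ref{kesten}, the quotient of $X_0$ by the kernel of this operator is again a model. We therefore always assume that a model of $(X,\pi)$ is a $\pi(G)$-module.

\begin{lemma}\label{dixmier}
Suppose $G$ is finitely generated and virtually nilpotent, and $X$ has a weak gap. Then $X$ has no almost invariant unit vectors.
\end{lemma}

\begin{proof}
Choose a model $X_0$ and a symmetric $\eta\in\Delta G$ with $r=\norm\eta_{X_0}<1$. As $G$ has polynomial growth, J. Dixmier's estimate \cite{dixmier} gives $\norm{e^{it\eta}}_1=O(|t|^d)$ for some integer $d$. Fourier inversion thus defines $f(\eta)\in\ell^1(G)$ for smooth $f$ supported in $[0,2]$, with $\norm{f(\eta)}_1\leqslant c\norm f_{C^{d+2}}$. In every unitary representation this is the usual functional calculus.

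Fix $r<s<1$ and such an $f$ supported in $[s,2]$ with $f(1)=1$. If $f_n(t)=t^{-n}f(t)$, then $f(\eta)=\eta^nf_n(\eta)$, and so
$$
\norm{f(\eta)}_{X_0}=O\big(n^{d+2}(r/s)^n\big).
$$
Hence $f(\eta)$ annihilates $X_0$ and, by density, $X$. Since the trivial character takes the value $1$ at $f(\eta)$, it does not belong to $\sigma_G(X)$.
\end{proof}

\begin{defi}
An {\em obstruction} is a pair $(G,X)$, where $G$ is finitely generated and virtually solvable and $X$ is a Banach $G$-module that has a weak gap and is not acyclic. A {\em reduction} of it is an obstruction $(C,Y)$, where $C\leqslant G$ and $Y$ is a subquotient of the $C$-module $X$.
\end{defi}

\section{Abelian normal subgroups}\label{sec:abelian}

Let $K$ be an abelian group and let $\Lambda$ be the set of closed ideals of $\ell^1(K)$ that have a bounded approximate identity. Suppose $J\in\Lambda$ has the bounded approximate identity $(e_\alpha)$ and $X$ is a Banach $K$-module. By the Cohen--Hewitt factorisation theorem \cite[(32.22)]{HR}, $JX$ equals the closed subspace $\{x\in X\mid e_\alpha x\to x\}$.

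\begin{lemma}\label{lattice}
$\Lambda$ is a distributive lattice under sum and intersection, and the map $J\mapsto JX$ preserves both operations.
\end{lemma}

\begin{proof}
Let $I,J\in\Lambda$ have approximate identities $(e_\alpha)$ and $(f_\beta)$ bounded by $c$. Then $(e_\alpha f_\beta)$ is one for $I\cap J$, whence $(I\cap J)X=IX\cap JX$. For $a\in I$ and $b\in J$,
$$
\norm{a-e_\alpha b}\leqslant\norm{a-e_\alpha a}+c\norm{a-b}.
$$
So $I/(I\cap J)\to\ell^1(K)/J$ is bounded below and $I+J$ is closed. It has the approximate identity $e_\alpha+f_\beta-e_\alpha f_\beta$. Finally, factorisation gives $I\cap J=IJ$, which implies distributivity.
\end{proof}

Suppose now that a group $G$ acts on $K$, and hence on $\ell^1(K)$, by automorphisms $k\mapsto g(k)$. For $g\in G$, the set $[K,g]=\{k\inv g(k)\mid k\in K\}$ is a subgroup. Let $J_g$ be the closed ideal generated by the elements $1-l$ with $l\in[K,g]$. Fix a Reiter net $\nu_\alpha\in\Delta K$ and put
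$$
\mu_{\alpha,g}=\sum_k\nu_\alpha(k)\,k\inv g(k).
$$
Then $(1-\mu_{\alpha,g})$ is a bounded approximate identity for $J_g$. Thus $J_g\in\Lambda$ and
\begin{equation}\label{average}
\mu_{\alpha,g}x\to0\quad\text{for all }x\in J_gX.
\end{equation}
In particular, $[K,g]$ fixes no non-zero vector of $J_gX$.

Note that $h(J_g)=J_{hgh\inv}$. Also, $g$ acts trivially on $\ell^1(K)/J_g$, so every ideal containing $J_g$ is $g$-invariant. For a finite set $S$, the ideal $J_S=\sum_{g\in S}J_g$ contains $J_c$ for every $c$ in $C=\langle S\rangle$, and we denote it by $J_C$ too.

\begin{prop}\label{clifford}
Suppose $(G,X)$ is an obstruction and $K$ is an abelian normal subgroup of $\pi(G)$. Then there is a reduction $(C,Y)$ such that $K\cap\pi(C)$ commutes with $C$ on $Y$.
\end{prop}

\begin{proof}
Let $G$ act on $K$ by conjugation. Fix a model $X_0$ and $\eta\in\Delta G$ with $\norm\eta_{X_0}<\eta(1)$, and let $F={\sf supp}\,\eta$.

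\smallskip
{\em Step 1: a finite filtration.} For $S\subseteq F$, put $P(S)=\bigcap_{g\in F\setminus S}J_g$, so that $P(F)=\ell^1(K)$. List the subsets $S_1,S_2,\ldots$ of $F$ in order of increasing size and form the algebraic sums
$$
\ku J_i=\sum_{j\leqslant i}\sum_{h\in G}h(P(S_j)),\qquad\ku J_0=\{0\}.
$$
The $G$-submodules $\ku J_iX$, which need not be closed, form a finite filtration of $X$. So some $M=\ku J_iX/\ku J_{i-1}X$ is not acyclic. Write $S=S_i$, $P=P(S)$ and $\ku J=\ku J_{i-1}$. Since $J_1=\{0\}$ and $M\neq\{0\}$, we have $1\in S$.

For a finite non-empty set $E\subseteq G$, let
$$
P_E=\bigcap_{h\in E}h(P),\qquad C_E=\langle hSh\inv\mid h\in E\rangle,
$$
and let $M_E$ be the image of $P_EX$ in $M$. Write $M_h$ for $M_{\{h\}}$, so that $M=\sum_hM_h$. The ideal $\ku J$ is a directed union of members of $\Lambda$. By Lemma \ref{lattice}, the subspaces $M_h$ therefore generate a distributive lattice and $M_E=\bigcap_{h\in E}M_h$.

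For $g\in S$, we have $J_g\cap P=P(S\setminus\{g\})\subseteq\ku J$. By conjugation and distributivity,
\begin{equation}\label{small}
J_{C_E}\cap P_E\subseteq\ku J.
\end{equation}
If $c\in C_E$, then $P_E\subseteq P_E+J_c=c(P_E)+J_c$. Intersecting with $P_E$ gives $P_E\subseteq c(P_E)+\ku J$. As the same holds for $c\inv$, the group $C_E$ preserves $M_E$.

\smallskip
{\em Step 2: passage to a subgroup.} Put $\widetilde E=C_E\cdot E\subseteq G$. By the above,
$$
M_E=\bigcap_{h\in\widetilde E}M_h\quad\text{and}\quad C_E=\langle hSh\inv\mid h\in\widetilde E\rangle.
$$
So both depend only on $\widetilde E$, and they do so monotonically. The sets $\widetilde E$ are ordered by inclusion and permuted by left translation. Consider the complex of $G$-modules
$$
D_n=\bigoplus_{\widetilde E_0\subsetneq\cdots\subsetneq\widetilde E_n}M_{E_n},
$$
whose differential is the alternating sum of the inclusions obtained by omitting one term of a chain. Augment it by the sum map $D_0\to M$.

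We claim that this is a resolution of $M$. Fix a finite set $E_*\subseteq G$ and consider the subcomplex given by the $\widetilde E$ with $E\subseteq E_*$, augmented to $M_*=\sum_{h\in E_*}M_h$. A finite family of subspaces generating a distributive lattice has an adapted basis \cite[Chapter 1, Proposition 7.1]{PP}. That is, $M_*$ has a basis such that each $M_h$, $h\in E_*$, is spanned by a part of it. The subcomplex splits accordingly. The summand belonging to a basis vector $b$ is the augmented chain complex of the ordered set
$$
\{\widetilde E\mid\emptyset\neq E\subseteq E_b\},\qquad E_b=\{h\in E_*\mid b\in M_h\}.
$$
This has a largest element, so the summand is exact. The claim follows by taking the union over $E_*$.

By (A2) and Shapiro's lemma, there is a chain $\widetilde E_0\subsetneq\cdots\subsetneq\widetilde E_n$ such that $M_{E_n}$ is not acyclic for its stabiliser. The finitely generated group $C=C_{E_0}$ lies in every $C_{E_j}$ and thus in the stabiliser. It is normal there, since it is determined by $\widetilde E_0$. By (A1), $M_{E_n}$ is not acyclic for $C$. After translating the chain, we may assume that $1\in E_0$. Put $E=E_0\cup E_n$, so that $\widetilde E=\widetilde E_n$. Then $S\subseteq C\leqslant C_E$ and $P_E\subseteq P$.

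By \eqref{small}, the $C$-equivariant map $X/\ku JX\to X/(\ku J+J_C)X$ is injective on $M_E$. Hence $M_E$ is the direct limit of the Banach $C$-modules
$$
Y=(P_E+I)X/IX,\qquad\text{where }I=J_C+J,\quad J\in\Lambda,\quad J\subseteq\ku J.
$$
Here both $I$ and $P_E+I$ are $C$-invariant because they contain $J_C$. Fix $I$ such that $Y$ is not acyclic. As $J_C$ annihilates $Y$, the actions of $K$ and $C$ on $Y$ commute.

\smallskip
{\em Step 3: the weak gap.} The module $Y_0=(P_E+I)X_0/IX_0$ maps to $Y$ with dense range. For $y\in(P_E+I)X_0$, the vectors
$$
\sum_k\nu_\alpha(k)\,k\inv\eta k\,y=\sum_{g\in F}\eta(g)\,\mu_{\alpha,g}\,gy
$$
have norm at most $\norm\eta_{X_0}\norm y$. If $g\in S$, then $\mu_{\alpha,g}gy\equiv gy$ modulo $IX_0$. If $g\in F\setminus S$, then $y$, and hence $gy$, belongs to the $g$-invariant space $(J_g+I)X_0$. So $\mu_{\alpha,g}gy\to0$ modulo $IX_0$, by \eqref{average}. Taking the infimum over the representatives $y$ of a vector of $Y_0$, we get
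$$
\Big\lVert\sum_{g\in S}\eta(g)g\Big\rVert_{Y_0}\leqslant\norm\eta_{X_0}<\eta(1)\leqslant\sum_{g\in S}\eta(g).
$$
Thus the $C$-module $Y_0$ has no almost invariant unit vectors.
\end{proof}

\section{Normal subgroups of class two}\label{sec:two}

Proposition \ref{clifford} gives nothing when all abelian normal subgroups are central. To proceed, we need a recurrence lemma, which we prove by the familiar method of idempotent ultrafilters \cite{HS}.

\begin{lemma}\label{recurrence}
Let $\omega$ be a non-degenerate bicharacter of an abelian group $V$ and $g$ an automorphism of $V$ such that $(g-1)V$ is infinite. Given characters $\phi_1,\ldots,\phi_s$ of $V$ and $\eps>0$, there are $a,b\in V$ such that all $\phi_j(a)$, all $\phi_j(b)$ and $\omega(a,ga)$ are within $\eps$ of $1$, while
$$
|\omega(ga-a,b)-1|\geqslant1.
$$
\end{lemma}

\begin{proof}
Finitely many translates of $B=\{v\mid\max_j|\phi_j(v)-1|<\eps\}$ cover $V$. So $B$ has measure $\delta>0$ for an invariant mean $\mathfrak m$. If a character $\phi$ satisfies $|\phi-1|<1$ on $B$, then ${\sf Re}\,\mathfrak m(1_B\phi)\geqslant\delta/2$. Distinct characters are orthonormal for $\mathfrak m$, so by Bessel's inequality there are only finitely many such $\phi$. Therefore
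$$
E=\{u\in V\mid|\omega(u,\cdot)-1|<1\text{ on }B\}
$$
is finite. It remains to find $a\in B$ with $(g-1)a\notin E$ and $|\omega(a,ga)-1|<\eps$.

As $(g-1)V$ is infinite, we can choose $v_1,v_2,\ldots$ inductively so that $(g-1)v\notin E$ for every non-empty finite sum $v$ of terms with distinct indices. The set of these sums belongs to an idempotent ultrafilter $p$ on $V$ \cite[Lemma 5.11]{HS}. Idempotence means that
$$
\lim_{v\to p}f(v)=\lim_{v\to p}\lim_{w\to p}f(v+w)
$$
for bounded $f$. Thus the limit of a character equals its own square, and so is $1$. For $q(v)=\omega(v,gv)$ and fixed $v$, the function $w\mapsto q(v+w)q(v)\inv q(w)\inv$ is a character. Hence the limit of $q$ equals its own square too. So $p$-almost every $a$ is as required.
\end{proof}

In the next two lemmas, $G$ is a virtually solvable group and $K$ is a normal subgroup such that $Z=[K,K]$ is central in $G$. We write $g(k)=gkg\inv$. For $\zeta\in\widehat Z$, set
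$$
R_\zeta=\{k\in K\mid\zeta([k,K])=1\},\qquad V_\zeta=K/R_\zeta,\qquad r_\zeta(g)=\big|(g-1)V_\zeta\big|.
$$
The formula $\omega(k,k')=\zeta([k,k'])$ defines a non-degenerate bicharacter of the abelian group $V_\zeta$. The function $r_\zeta$ is invariant under conjugation and inversion, and $r_\zeta(gh)\leqslant r_\zeta(g)r_\zeta(h)$. Moreover, $\{\zeta\mid r_\zeta(g)\leqslant m\}$ is closed, since the inequality $r_\zeta(g)>m$ is witnessed by $\zeta$ being non-trivial at finitely many commutators.

\begin{lemma}\label{fibre}
Suppose $Z$ acts on a Banach $G$-module $X$ by the character $\zeta$. Let $\eta\in\Delta G$ have support $F$, and assume that $F_0=\{g\in F\mid r_\zeta(g)<\infty\}$ fixes a vector $x\neq0$. Then $\norm\eta_X\geqslant\eta(1)$.
\end{lemma}

\begin{proof}
Replacing $G$ by $\pi(G)$ does not alter $V=V_\zeta$ and can only increase $\eta(1)$. We may thus assume that $Z$ consists of scalars and that $R=R_\zeta$ is the centre of $K$. We shall construct a character to which Lemma \ref{separation} applies.

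Use the ideals $J_g\subseteq\ell^1(R)$ of Section \ref{sec:abelian}. Let $F_1\subseteq F_0$ be maximal such that the image $\ov x$ of $x$ in $\ov X=X/J_{F_1}X$ is non-zero. The group $H_1=R\langle F_1\rangle$ acts on the closed span $W_1$ of $R\ov x$, and $F_1$ acts trivially there. For $g\in F_0\setminus F_1$, maximality gives $W_1\subseteq J_g\ov X$, so $[R,g]$ fixes no non-zero vector of $W_1$. We can therefore successively choose $a_g\in R$ such that the elements $l_g=a_g\inv g(a_g)$ satisfy
$$
\prod_{g\in F_0\setminus F_1}(1-l_g)\,\ov x\neq0.
$$
By Lemma \ref{gelfand}, there is some $\theta\in\sigma_{H_1}(W_1)\subseteq\sigma_{H_1}(X)$ with $\theta(l_g)\neq1$ for all $g\in F_0\setminus F_1$. Necessarily $\theta=1$ on $F_1$.

Next we treat $F\setminus F_0$. Let $K_1/R$ be the group of $F_1$-fixed points of $V$, which has finite index. For $c\in F_1$, the map $\delta_c(k)=k\inv c(k)$ is a homomorphism $K_1\to R$. The character $\theta\circ\delta_c$ is trivial on $R$, and so extends to a character $\phi_c$ of $V$. For each $n$, we choose triples
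$$
T_{g,n}=\{a_{g,n},\,g(a_{g,n}),\,b_{g,n}\}\subseteq K_1,\qquad g\in F\setminus F_0,
$$
such that
\begin{itemize}
\item every $\phi_c$ is within $\frac1n$ of $1$ on every triple,
\item $\omega$ is within $\frac1n$ of $1$ at $(a_{g,n},g(a_{g,n}))$ and on $T_{g,n}\times T_{h,n}$ for $g\neq h$,
\item $|\omega(a_{g,n}\inv g(a_{g,n}),b_{g,n})-1|\geqslant1$.
\end{itemize}
To do so, apply Lemma \ref{recurrence} with small $\eps$ to one $g$ at a time. The characters to be used are those of the finite group $K/K_1$, the $\phi_c$, the $\omega(\cdot,u)$ for $u$ in earlier triples, and the compositions of all these with $g$.

By Lemma \ref{kesten}, there are unit vectors $x_n\in X$ with $\norm{hx_n-\theta(h)x_n}<\frac1n$ whenever $h$ belongs to $F_1$, to some $\delta_c(T_{g,n})$, or to $\{a_g,g(a_g)\}$ for some $g\in F_0\setminus F_1$. Let $\ku U$ be a non-principal ultrafilter on $\mathbb N$. The ultrapower $G^{\ku U}$ is virtually solvable and acts isometrically on the Banach ultrapower $X^{\ku U}$. Our sequences define a unit vector $y\in X^{\ku U}$ and, for $g\in F\setminus F_0$, elements $a_g$, $b_g$ and $l_g=a_g\inv g(a_g)$ of $K_1^{\ku U}$.

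Let $T$ be the group generated by these $a_g$, $g(a_g)$ and $b_g$, and let $W$ be the closed span of $Ty$. For $c\in F_1$, the group $\delta_c(T)$ fixes $y$, since its generators do. Thus
$$
c\,ky=k\,\delta_c(k)\,cy=ky\qquad\text{for all }k\in T,
$$
and $F_1$ acts trivially on $W$. For $g\in F_0\setminus F_1$, the elements $a_g$ and $g(a_g)$ commute with $T$, and so act on $W$ by distinct scalars. It follows that the group $H$ generated by $F_1$ and all $a_g$ and $g(a_g)$, $g\in F\setminus F_1$, acts on $W$ by commuting operators.

For $g\in F\setminus F_0$, conjugation by $b_g$ multiplies the operator $l_g$ by a scalar $\lambda_g\neq1$ and fixes the other operators $l_h$. Suppose $Q$ is a product of factors $1-l_h$ with $h\neq g$ and $Q(1-l_g)=0$ on $W$. Then also $Q(1-\lambda_gl_g)=0$, whence $Q=0$. By induction, $\prod_{g\in F\setminus F_1}(1-l_g)$ is non-zero on $W$. Lemma \ref{gelfand} now provides some $\chi\in\sigma_H(W)$ that separates every $g\in F\setminus F_1$, and it is trivial on $F_1$. By Lemma \ref{separation}, $\norm\eta_X=\norm\eta_{X^{\ku U}}\geqslant\eta(1)$.
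\end{proof}

A compactness argument makes this uniform in $\zeta$.

\begin{lemma}\label{uniform}
Let $\eta\in\Delta G$ have support $F$ and let $\eps<\eta(1)$. There is an integer $m\geqslant1$ with the following property. If $X$ is a Banach $G$-module with $\norm\eta_X\leqslant\eps$, then every $\zeta\in\widehat Z$ has a neighbourhood $U$ such that
$$
\sum_{g\in F,\;r_\zeta(g)\leqslant m}\norm{gx-x}\geqslant\frac{\norm x}m
$$
for all $f\in\ell^1(Z)$ with ${\sf supp}\,\hat f\subseteq U$ and all $x\in\ov{fX}$.
\end{lemma}

\begin{proof}
Suppose this fails for every $m$, with witnesses $X_m$ and $\zeta_m$. For $z\in Z$, the element $1-\ov{\zeta_m(z)}z$ is the limit of the elements $h_n(\ov{\zeta_m(z)}z)$, whose Fourier transforms vanish near $\zeta_m$. So the norm of $z-\zeta_m(z)$ on $\ov{fX_m}$ tends to $0$ as $U$ shrinks to $\zeta_m$. In a suitable ultrapower of $X_m$, the $\zeta_m$-eigenspace $Y_m$ of $Z$ therefore contains a unit vector $y_m$ that is moved at most $\frac1m$ by each $g\in F$ with $r_{\zeta_m}(g)\leqslant m$. As $Z$ is central, $Y_m$ is a $G$-module.

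The group $G^{\ku U}$ acts on the ultraproduct $Y$ of the $Y_m$, and $Z^{\ku U}$ acts by the character $\zeta((z_m))=\lim_{\ku U}\zeta_m(z_m)$. A non-trivial character takes a value at distance at least $1$ from $1$. Hence the subgroup $R_\zeta$ of $K^{\ku U}$ is exactly the ultraproduct of the $R_{\zeta_m}$. It follows that $r_\zeta(g)$ is finite only if $r_{\zeta_m}(g)$ is bounded along $\ku U$. So the unit vector $(y_m)$ is fixed by all $g\in F$ with $r_\zeta(g)<\infty$. Since $\norm\eta_Y\leqslant\eps$, this contradicts Lemma \ref{fibre}.
\end{proof}

\begin{prop}\label{heisenberg}
Suppose $(G,X)$ is an obstruction and $K$ is a normal subgroup of $\pi(G)$ such that $Z=[K,K]$ is central in $\pi(G)$. Then there are a reduction $(C,Y)$, where $Y$ is a subquotient of the $G$-module $X$, and a normal subgroup $C_0$ of finite index in $C$ such that $[[K,\pi(C_0)],K]$ acts trivially on $Y$.
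\end{prop}

\begin{proof}
Fix a model $X_0$ and $\eta\in\Delta\pi(G)$, with support $F$, such that $\eps=\norm\eta_{X_0}<\eta(1)$. Let $m$ be given by Lemma \ref{uniform}. For $g\in F$, put $\Sigma_g=\{\zeta\mid r_\zeta(g)\leqslant m\}$, and let $I_g$ be the ideal of all $f\in\ell^1(Z)$ such that $\hat f$ vanishes near $\Sigma_g$. By regularity, $I_g^2=I_g$.

One of the $G$-modules $\ov{I_gX}$ and $X/\ov{I_gX}$ is not acyclic. Replace $X$ by that module and perform the same operation on $X_0$. Do this for each $g\in F$ in turn, and let $F_0$ be the set of $g$ for which the quotient was chosen. We obtain a module $Y$ that is not acyclic and a map $Y_0\to Y$ with dense range, where
$$
\norm\eta_{Y_0}\leqslant\eps,\qquad I_gY=\{0\}\ \text{ for }g\in F_0,\qquad\ov{I_gY_0}=Y_0\ \text{ for }g\in F\setminus F_0.
$$

Thus $Y_0$ is the closed span of the submodules $\ov{fY_0}$ for which ${\sf supp}\,\hat f$ avoids $\bigcup_{g\in F\setminus F_0}\Sigma_g$. By Lemma \ref{uniform} and a partition of unity, $Y_0$ is then the closed span of closed submodules on which
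$$
\sum_{g\in F_0}\norm{gx-x}\geqslant\frac{\norm x}m.
$$
Their $\ell^1$-sum satisfies the same inequality and maps to $Y$ with dense range. So $Y$ has a weak gap for every $C\leqslant G$ with $F_0\subseteq\pi(C)$. By (A1) and (A3), we can choose such a $C$, finitely generated, so that $Y$ is not acyclic for $C$ and $\pi(C)$ lies in the normal closure of $F_0$. Then $(C,Y)$ is a reduction.

Let $\zeta\in\sigma_Z(Y)$. For $g\in F_0$, we have $I_gY=\{0\}$ and so $r_\zeta(g)\leqslant m$. Hence $r_\zeta$ is bounded on a finite generating set of $\pi(C)$, independently of $\zeta$. The groups $V_\zeta/V_\zeta^C$ and $\sum_{c\in C}(c-1)V_\zeta$ therefore have bounded order. Each $c-1$ is a map from the first of these to the second, so $C$ acts on $V_\zeta$ through a group of bounded order. Being finitely generated, $C$ has a normal subgroup $C_0$ of finite index that acts trivially on all these $V_\zeta$. This means that every $\zeta\in\sigma_Z(Y)$ is trivial on $[[K,\pi(C_0)],K]$. By Lemma \ref{gelfand}, this group acts trivially on $Y$.
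\end{proof}

\section{Solvable groups}\label{sec:solvable}

\begin{prop}\label{reduction}
Every obstruction has a reduction in which the group acts through a virtually nilpotent quotient.
\end{prop}

\begin{proof}
Let $(G,X)$ be an obstruction and $\Gamma$ a normal subgroup of finite index in $\pi(G)$ whose $d$-th derived subgroup $\Gamma^{(d)}$ is trivial. We use induction on $d$, the case $d\leqslant1$ being clear. When passing to a reduction $(C,Y)$, we replace $\Gamma$ by the image of $\Gamma\cap\pi(C)$ in the isometry group of $Y$ and keep the notation. This preserves every law satisfied by $\Gamma$.

By Proposition \ref{clifford}, we may assume that $\Gamma^{(d-1)}$ is central in $\pi(G)$. If $d=2$, we are done, so suppose $d\geqslant3$. Apply Proposition \ref{heisenberg} to $K=\Gamma^{(d-2)}$ and intersect $\Gamma$ with $\pi(C_0)$. We may then assume that
$$
\big[[\Gamma^{(d-2)},\Gamma],\Gamma^{(d-2)}\big]=1.
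$$
In particular, $[\Gamma^{(d-2)},\Gamma]$ is an abelian normal subgroup. By Proposition \ref{clifford} again, we may assume that it is central. Then $\Gamma^{(d-2)}$ lies in the second centre of $\Gamma$, and so commutes with $[\Gamma,\Gamma]$. As $\Gamma^{(d-2)}\leqslant[\Gamma,\Gamma]$, we get $\Gamma^{(d-1)}=1$, and the induction hypothesis applies.
\end{proof}

Up to this point, no homological assumption on the group has been used.

\begin{prop}\label{noobstruction}
If $G$ satisfies condition (3) of Theorem \ref{characterisation}, then there is no obstruction $(G,X)$.
\end{prop}

\begin{proof}
Suppose there is one. Since (3) passes to subgroups, we may assume by Proposition \ref{reduction} that $\Gamma=G/L$ is virtually nilpotent, where $L=\ker\pi$.

We first show that $\Gamma$ is finite-by-nilpotent. Let $A=\widetilde A/L$ be a torsion-free nilpotent normal subgroup of finite index. By (3), the finite group $G/\widetilde A$ acts trivially on $H_1(\widetilde A,\C)$, and hence on its quotient $H_1(A,\C)$. So $\Gamma$ acts trivially on the rationalised lower central factors of $A$. As $A$ is torsion-free, it follows that $A$ lies in a finite term of the upper central series of $\Gamma$. By R. Baer's theorem \cite[14.5.1]{course}, some term of the lower central series of $\Gamma$ is then finite.

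Next, fix $q$ and let $B=H_q(L,\C)$, a $\Gamma$-module of countable dimension. For $g\in\Gamma$ and $v\in B$, the uncountable family $(g-\lambda)\inv v$, $\lambda\in\T\setminus\{1\}$, is linearly dependent. Clearing denominators, we find a non-zero polynomial in $g$ that annihilates $v$. Since $\Gamma$ is a product of finitely many cyclic subgroups, $B$ is the union of its finite-dimensional submodules.

Let $S$ be a composition factor of one of these. No element of $\Gamma$ has an eigenvalue in $\T\setminus\{1\}$ on $S$. The image of $\Gamma$ in ${\sf GL}(S)$ is therefore torsion-free, and so nilpotent. A central commutator in this image is a scalar of determinant $1$, and hence is trivial. So the image is abelian and $S$ is given by a homomorphism $w\colon\Gamma\to\C^\times$.

If $w$ is non-trivial, then $|w(g)|\neq1$ for some $g$, and $1-g$ is invertible on $X\otimes S$. If $w$ is trivial, then, by Lemmas \ref{dixmier} and \ref{kesten}, $1-\eta$ is invertible on $X\otimes S=X$ for some $\eta\in\Delta\Gamma$. In either case, $X\otimes S$ is acyclic for $\Gamma$ by Lemma \ref{nilpotent}. By (A2), so is $X\otimes B=H_q(L,X)$. As $q$ was arbitrary, the spectral sequence shows that $X$ is acyclic for $G$, a contradiction.
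\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{characterisation}]
(1)$\Rightarrow$(2): Take $X=\C_\chi$.

(2)$\Rightarrow$(3): The space $H^n(H,\C_{\ov\chi})$ is the dual of $H_n(H,\C_\chi)$. Together with (A3), this shows that $\C_\chi$ is acyclic for every subgroup $H\leqslant N$ and every non-trivial unitary character $\chi$ of $H$. Let $H=L\langle g\rangle$. If $H/L$ is infinite, take $\chi$ trivial on $L$ with $\chi(g)=\lambda\inv$. The spectral sequence then says that $g-\lambda$ has zero kernel and cokernel on $H_*(L,\C)$. If $H/L$ is finite, then $H_*(L,\C)$ is the direct sum of its isotypic components $H_*(H,\C_\chi)$, where $\chi$ ranges over the characters of $H/L$. So $g$ acts trivially on it.

Now suppose $N$ is locally virtually solvable, satisfies (3), and acts isometrically on $X$ without almost invariant unit vectors. Complexification affects neither this last condition nor acyclicity, so the preceding results apply to real modules as well. By Lemma \ref{kesten}, $\norm{\pi(\eta)}<1$ for some symmetric $\eta\in\Delta N$. Then $\eta$ also has norm less than $1$ on the isometric $N$-module $\ku L(X)$. By Proposition \ref{noobstruction}, $\ku L(X)$ is acyclic for every finitely generated subgroup of $N$ containing ${\sf supp}\,\eta$. By (A3), it is acyclic for $N$. Theorem \ref{main} now follows from (A1) and Lemma \ref{criterion}.

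(3)$\Rightarrow$(1): By the last paragraph, it suffices to show that $N$ is locally virtually solvable. Suppose $a,g\in N$ freely generate a free group, and let $L$ be the normal closure of $a$ in that group. Then $H_1(L,\C)\cong\C[g,g\inv]$, which contradicts (3). So $N$ has no non-abelian free subgroup. By the Tits alternative \cite{tits}, its finitely generated linear subgroups are virtually solvable.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{lemma}\label{positive}
Suppose $N$ has a finite series of normal subgroups in which each factor $A$ is either locally finite, or abelian with $A\otimes\C$ of finite dimension. Assume that all eigenvalues of elements of $N$ on these spaces $A\otimes\C$ are positive real numbers. Then $N$ satisfies condition (3) of Theorem \ref{characterisation}.
\end{lemma}

\begin{proof}
Let $g$ normalise $L$, and let $1=L_0\leqslant\cdots\leqslant L_n=L$ be the intersections of the series with $L$. We show by induction that each $B=H_q(L_i,\C)$ is finite-dimensional and that $g$ has positive eigenvalues on it. By the spectral sequence, it suffices to deduce the same for $H_p(A,B)$, where $A=L_{i+1}/L_i$.

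If $A$ is locally finite, then $H_p(A,B)$ is a quotient of $B$ for $p=0$ and is zero otherwise. If $A$ is abelian, only the largest submodule of $B$ on which $A$ acts unipotently contributes to the homology. This submodule has a $g$-invariant filtration whose factors $B_j$ are trivial $A$-modules, and $H_p(A,B_j)=\bigwedge^p(A\otimes\C)\otimes B_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
Rotational acyclicity is a local condition. By Theorem \ref{characterisation}, it is enough to see that each finitely generated subgroup of $N$ is virtually solvable and has a series as in Lemma \ref{positive}. In case (1), these subgroups are finite-by-nilpotent. In case (2), use the normal subgroup $\Z[1/n]$ or $\Z^d$. In case (3), and in positive characteristic in case (4), they are solvable and are extensions of a locally finite normal subgroup by a finitely generated nilpotent group. Over $\Q$, use the usual filtration of the unitriangular matrices, on whose factors the eigenvalues are ratios of diagonal entries.
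\end{proof}

\begin{exa}[The characters of the whole group do not suffice]\label{exa:subgroups}
Let $A_1=\Z[1/2]$, $A_2=\Z[1/3]$ and
$$
G=(A_1\times A_2)\rtimes(\langle s\rangle\times\langle t\rangle),
$$
where $s$ has order $2$ and acts by $(-1,1)$, and $t$ acts by $(2,\frac13)$. This group is finitely generated, metabelian and linear over $\Q$. A unitary character with non-zero cohomology is trivial on $A=A_1\times A_2$ by Lemma \ref{nilpotent}, and so must occur in the action of $G/A$ on $H_*(A,\C)$. There $t$ has the eigenvalues $1,2,\frac13,\frac23$, and the first belongs to $H_0$. So only the trivial unitary character has cohomology.

Let $G$ act unitarily on $X=\ell^2(\Z)$, with $A_1$ acting trivially and
$$
\pi(s)=-I,\qquad(\pi(t)x)_n=x_{n+1},\qquad(\pi(b)x)_n=e^{i3^{-n}b}x_n\quad\text{for }b\in A_2.
$$
There are clearly no almost invariant unit vectors. The cohomology of the normal subgroup $A_1\rtimes\langle s\rangle$ is concentrated in degree $1$. There it equals $X'={\sf Hom}(A_1,X)\cong X$, with $t$ acting by $\frac12\pi(t)$. Hence
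$$
H^2(G,X)\cong H^1(A_2\rtimes\langle t\rangle,X').
$$
The action on $X'$ extends to $\C^\Z$. The sequence $v=(2^n)_{n\in\Z}$ is fixed by $t$ and satisfies $bv-v\in\ell^2(\Z)$ for all $b\in A_2$. So $g\mapsto gv-v$ is a cocycle with values in $X'$. It is not a coboundary, because $v\notin\ell^2(\Z)$ and $A_2$ fixes no non-zero sequence. Thus $H^2(G,X)\neq\{0\}$. The subgroup that violates rotational acyclicity here is the infinite dihedral group $\Z\rtimes\langle s\rangle$.
\end{exa}

\begin{rem}
Some restriction on $N$ is needed in Theorem \ref{characterisation}. If $N$ is not amenable, then the module $\ell^1_0(N)$ of functions with sum zero has no almost invariant unit vectors, while $g\mapsto\delta_g-\delta_1$ is a cocycle that is not a coboundary. So (1) implies amenability. On the other hand, there are non-amenable groups all of whose proper subgroups are finite \cite{olshanskii}. They are perfect, and hence rotationally acyclic.
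\end{rem}

\end{document}
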